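\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assume}[thm]{Assumption}

\numberwithin{equation}{section}

\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\R}{\mathcal{R}}

\title{A shifted factorial bound for Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anomalous dimensions of a system of Dyson-Schwinger equations satisfy a
quadratic recursion driven by the series of primitives. Kreimer and Yeats
showed that their Borel transforms have radius of convergence at least
$\min\{\rho,1/|b_1|\}$, with equality in the nonnegative case apart from one
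degenerate equation. Here $\rho$ is the corresponding radius for the
primitives and $b_1$ is the one loop coefficient of the $\beta$-function.

We give a short proof of this theorem in the full form it takes in Yeats'
thesis. The difficult inequality becomes one induction, which compares the
$n$th coefficient with $(n+c)!/(3+c)!$ for a large constant $c$. The same
induction covers single equations, systems, and coefficients of either sign.
It also gives a bound at the critical exponential rate.
\end{abstract}

\section{Introduction}

A Dyson-Schwinger equation builds a Green function by inserting Green
functions into primitive graphs. The resulting perturbative series can grow
factorially for two reasons: the primitives may already do so, and repeated
insertion produces factorials of its own. The main growth estimate of Yeats'
thesis \cite{thesis}, which develops her joint work with Kreimer \cite{KY},
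says that on the exponential scale the two effects together are no worse than
the larger one.

The estimate concerns the formal power series solution of
\begin{equation}\label{system}
  \gamma_1^r(x) = P_r(x) - \sgn(s_r)\gamma_1^r(x)^2
  + \Big(\sum_{j\in\R}|s_j|\gamma_1^j(x)\Big)x\partial_x\gamma_1^r(x),
  \qquad r\in\R.
\end{equation}
The finite set $\R$ indexes the Green functions, $\gamma_1^r$ is an anomalous
dimension, $P_r$ collects the contributions of the primitives, and the $s_r$
are the exponents of the invariant charge. If the Borel transform of $P_r$ has
radius $\rho_r$, and $b_1=\sum_j|s_j|P_j'(0)$, then the Borel transform of each
$\gamma_1^r$ has radius at least $\min_j\{\rho_j,1/|b_1|\}$. For nonnegative
systems, with one exception, this is the exact radius. Our purpose is to prove
this directly from the recursion for the coefficients.

Section \ref{background} fixes notation. Section \ref{recursions} obtains
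\eqref{system} from the analytic Dyson-Schwinger equations, so that nothing
need be imported from \cite{thesis}. Its results are known. The reduction to
geometric series is from \cite[Chapters 6 and 7]{thesis}, and Olson-Harris and
Yeats \cite{OHY} treat the renormalization group equation with several
insertion places by Hopf algebraic methods. A reader who takes \eqref{system}
as given can omit this section.

Section \ref{radius} contains the whole proof of the growth estimate, Theorem
\ref{main}. The upper bound on the radius is the easy half, and we get it as in
\cite{KY,thesis}, by discarding nonnegative terms. The simplification is in the
lower bound. The only earlier proof we know in this generality is that of
\cite[Section 4]{KY}, reworked in \cite[Chapter 8]{thesis}. It cuts the
convolution at $\theta n$, derives a functional inequality for the Borel
transform, and deduces that the transform would be finite at a premature
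singularity. It then contradicts this using a family of algebraic majorants and
a limit of their discriminants. The argument is afterwards adapted to systems,
and again to signed coefficients. We replace all of it by Lemma \ref{weights}
and the induction of Proposition \ref{shifted}. Bounding a convolution of
factorials by its outermost terms, as that lemma does, is a standard device;
see Bender \cite{bender} and Borinsky \cite[Section 3]{borinsky}. What makes
the proof short is the choice of majorant, for which the constants in this
bound do not depend on the shift.

Section \ref{examples} gives three examples which mark the limits of the
statements. Finer information is available in special cases: see
\cite{BK,BD} for the Yukawa equation, and \cite{vBKUY} for global solutions of
\eqref{system} as a differential equation.

\section{Background}\label{background}

\subsection{Series}

All series are formal and have real coefficients.

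\begin{definition}
The \emph{Borel radius} $\rad(h)\in[0,\infty]$ of $h(x)=\sum h_nx^n$ is the
radius of convergence of $\sum h_nx^n/n!$.
\end{definition}

For fixed $d\geq0$ the quotient $(n+d)!/n!$ is a polynomial in $n$. So we get
the same radius if we divide by $(n+d)!$ or $(n-d)!$ in place of $n!$.

\subsection{Setup}

Fix a finite nonempty set $\R$ and real numbers $s_r$ for $r\in\R$. Put
$\epsilon_r=\sgn(s_r)$, with $\sgn(0)=1$. Write
\[
  P_r(x)=\sum_{n\geq1}p^r(n)x^n,\qquad
  \gamma_1^r(x)=\sum_{n\geq1}g^r_nx^n,\qquad
  b(x)=\sum_{j\in\R}|s_j|\gamma_1^j(x)=\sum_{n\geq1}b_nx^n.
\]
Thus $g^r_n$ is the $\gamma^r_{1,n}$ of \cite{thesis} and $xb(x)$ is the
$\beta$-function. The coefficient of $x^n$ in \eqref{system} reads
\begin{equation}\label{rec}
  g^r_n=p^r(n)+\sum_{k=1}^{n-1}\big((n-k)b_k-\epsilon_rg^r_k\big)g^r_{n-k}.
\end{equation}
This determines the $\gamma_1^r$ from the $P_r$, beginning with
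$g^r_1=p^r(1)$.

\begin{definition}
Let $\rho_r=\rad(P_r)$ and, with the convention $1/0=\infty$, let
\[
  \rho_*=\min\Big\{\min_{j\in\R}\rho_j,\ \frac{1}{|b_1|}\Big\}.
\]
\end{definition}

\section{The two recursions}\label{recursions}

Suppose that for each $r$ we are given a set $\Pi_r$ of primitives, finitely
many at each loop order. A primitive $\pi\in\Pi_r$ has a loop number $k\geq1$
and insertion places $e=1,\dots,m$, and place $e$ receives the power
$(G^{r_e})^{\nu_e}$ of a Green function. These powers multiply to $G^rQ^k$,
where $Q=\prod_j(G^j)^{-s_j}$ is the invariant charge. That is,
\begin{equation}\label{charge}
  \sum_{e\,:\,r_e=j}\nu_e=\delta_{jr}-ks_j\qquad(j\in\R).
\end{equation}
The Mellin transform of $\pi$ is $F_\pi=\Phi_\pi/(u_1+\dots+u_m)$, where
$\Phi_\pi$ is a power series in $u_1,\dots,u_m$. The analytic Dyson-Schwinger
equations are
\begin{equation}\label{dse}
  G^r(x,L)=1-\epsilon_r\sum_{\pi\in\Pi_r}x^k
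  \Big(\prod_{e}G^{r_e}(x,\partial_{u_e})^{\nu_e}\Big)
  \big(\exp(L(u_1+\dots+u_m))-1\big)F_\pi(u)\Big|_{u=0}.
\end{equation}
They determine $G^r\in1+x\mathbb{R}[L][[x]]$ order by order in $x$. Since
$G^r(x,0)=1$ we may write
$G^r=1-\epsilon_r\sum_{\ell\geq1}\gamma^r_\ell(x)L^\ell$.

Our $L$ is the negative of the one in \cite{thesis}, and the right side of
\eqref{first} below is the negative of the one printed there. The signs used
here lead to \eqref{system} exactly as it appears in \cite{thesis}.

\subsection{The first recursion}

The renormalization group equation follows by the familiar argument from
invariance and uniqueness.

\begin{prop}
For $\ell\geq2$,
\begin{equation}\label{first}
  \ell\,\gamma^r_\ell=(b\,x\partial_x-\epsilon_r\gamma^r_1)\gamma^r_{\ell-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $H_\pi=x^k\prod_eG^{r_e}(x,L_e)^{\nu_e}$. Let $T_\pi$ be the operation of
applying $\Phi_\pi(\partial_{L_1},\dots,\partial_{L_m})$ and then setting every
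$L_e$ equal to $L$. For a polynomial $h$ we have
$h(\partial_u)\,u^a\exp(Lu)|_{u=0}=\partial_L^ah(L)$, so differentiating
\eqref{dse} gives
\begin{equation}\label{diff dse}
  \partial_LG^r=-\epsilon_r\sum_{\pi\in\Pi_r}T_\pi H_\pi.
\end{equation}
Let $D=\partial_L-b\,x\partial_x$, reading $\partial_L$ as
$\sum_e\partial_{L_e}$ on series in the $L_e$. Then $D$ is a derivation which
commutes with $\partial_L$ and with $T_\pi$. Put
$E^r=(D+\epsilon_r\gamma_1^r)G^r$ and note that $E^r(x,0)=0$. We have
$Dx^k=-kb\,x^k$, while \eqref{charge} gives
$\sum_e\nu_e\epsilon_{r_e}\gamma_1^{r_e}=\epsilon_r\gamma_1^r-kb$. Hence
applying $D+\epsilon_r\gamma^r_1$ to \eqref{diff dse} yields
\[
  \partial_LE^r=-\epsilon_r\sum_{\pi\in\Pi_r}
  T_\pi\Big(H_\pi\sum_e\nu_e\frac{E^{r_e}(x,L_e)}{G^{r_e}(x,L_e)}\Big).
\]
Each $H_\pi$ is divisible by $x$. So if $x^n$ divides all the $E^j$ then so
does $x^{n+1}$. Therefore $E^r=0$, and the coefficient of $L^{\ell-1}$ in this
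identity gives \eqref{first}.
\end{proof}

\subsection{The second recursion}

Following \cite{thesis}, define real numbers $f^r_{k,i}$ for $0\leq i<k$ by
\begin{equation}\label{geometric}
  \sum_{\ell\geq1}\gamma^r_\ell L^\ell=\sum_{k\geq1}x^k\,(G^rQ^k)(x,\partial_u)\,
  \big(\exp(Lu)-1\big)
  \Big(\frac{f^r_{k,0}}{u(1-u)}+\sum_{1\leq i<k}\frac{f^r_{k,i}L^i}{u}\Big)
  \Big|_{u=0}.
\end{equation}
These numbers exist and are unique. Indeed, by induction from
\eqref{diff dse}, the coefficient of $x^n$ on the left lies in the span of
$L,\dots,L^n$. On the right it is $\sum_{0\leq i<n}f^r_{n,i}L^{i+1}$ plus an
element of the same span involving only the $f^r_{k,i}$ with $k<n$. The
modified series of primitives is
$P_r=\sum_k(f^r_{k,0}-2f^r_{k,1})x^k$, where $f^r_{1,1}=0$.

\begin{prop}
With this $P_r$ the $\gamma_1^r$ satisfy \eqref{system}.
\end{prop}

\begin{proof}
In \eqref{geometric} take the coefficient of $L$ minus twice the coefficient of
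$L^2$. The series on which $(G^rQ^k)(x,\partial_u)$ acts becomes the constant
$f^r_{k,0}-2f^r_{k,1}$. As $(G^rQ^k)(x,0)=1$ we get
$\gamma^r_1-2\gamma^r_2=P_r$. Now use \eqref{first} with $\ell=2$.
\end{proof}

\section{The radius of convergence}\label{radius}

From here on the $P_r$ are arbitrary series without constant term, and we use
only \eqref{system} and its coefficient form \eqref{rec}.

\subsection{Nonnegative systems}

The single equation with $s=1$ and $P=p(1)x$ has the solution $\gamma_1=P$,
whose Borel radius is infinite. As observed in \cite[Section 8.1]{thesis}, it
has to be left out of any upper bound.

\begin{assume}\label{nonneg}
For each $r\in\R$, either $s_r\geq1$ or $s_r<0$, and $P_r$ is a nonzero series
with nonnegative coefficients. The system is not a single equation with $s=1$
and $P=p(1)x$.
\end{assume}

\begin{prop}\label{upper}
Under Assumption \ref{nonneg}, $\rad(\gamma_1^r)\leq\rho_*$ for every $r\in\R$.
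\end{prop}

\begin{proof}
Since $\epsilon_r\leq|s_r|$, we have $\epsilon_rg^r_k\leq b_k$ as soon as
$g^j_k\geq0$ for all $j$. So induction on $n$ in \eqref{rec} shows that all the
$g^r_n$ are nonnegative and that
\begin{equation}\label{below}
  g^r_n\geq p^r(n)+\sum_{k=1}^{n-1}(n-k-1)b_kg^r_{n-k}.
\end{equation}

Fix $r$. There is an $m\geq2$ with $g^r_m>0$. For otherwise \eqref{below} gives
$\gamma_1^r=P_r=p^r(1)x$, and \eqref{system} reduces to
$\sum_j|s_j|\gamma_1^j=\epsilon_r\gamma_1^r$. Every summand here is nonzero with
nonnegative coefficients, so $\R=\{r\}$ and $s_r=1$, which is the excluded
case.

Keeping only one term of \eqref{below} gives, for $n\geq1$ and any $j\in\R$,
\[
  g^r_{n+m}\geq b_ng^r_m\geq|s_j|\,g^r_m\,p^j(n)
  \qquad\text{and}\qquad
  g^r_{n+1}\geq(n-1)b_1g^r_n.
\]
The first inequality shows that $\rad(\gamma_1^r)\leq\rho_j$. The second gives
$g^r_n\geq g^r_mb_1^{n-m}(n-2)!/(m-2)!$ for $n>m$, and so
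$\rad(\gamma_1^r)\leq1/b_1$.
\end{proof}

\subsection{Systems with arbitrary signs}

Now drop Assumption \ref{nonneg}. It is natural to try to prove
$|g^r_n|\leq M\lambda^nn!$ by induction, for $\lambda>1/\rho_*$. Because the
recursion is quadratic, the inductive step works only when $n$ is large in
terms of $M$, while $M$ has to cover all the smaller $n$. We avoid this circle
by shifting the factorial. The constant $M$ will have to cover only five
coefficients of each $\gamma^r_1$, and the shift, which is chosen afterwards and
does not affect the radius, will absorb the quadratic terms.

\begin{definition}
Given an integer $c\geq1$, let
\[
  w_1=w_2=w_3=1,\qquad w_n=(n+c)\,w_{n-1}\quad\text{for }n\geq4.
\]
Thus $w_n=(n+c)!/(3+c)!$ for $n\geq3$.
\end{definition}

\begin{lemma}\label{weights}
For all $c\geq1$ and $n\geq6$,
\[
  n!\leq24\,w_{n-1}
  \qquad\text{and}\qquad
  n\sum_{k=2}^{n-2}w_kw_{n-k}\leq3\,w_{n-1}.
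\]
\end{lemma}

\begin{proof}
First, $w_{n-1}\geq5\cdot6\cdots n=n!/24$. Next, the ratios $w_{i+1}/w_i$ are
nondecreasing, so for $3\leq k\leq n-3$ we have $w_k/w_3\leq w_{n-3}/w_{n-k}$,
that is, $w_kw_{n-k}\leq w_{n-3}$. The sum is therefore at most
$2w_{n-2}+(n-5)w_{n-3}\leq3w_{n-2}$, and $nw_{n-2}\leq w_{n-1}$.
\end{proof}

\begin{prop}\label{shifted}
Let $\lambda>0$. Suppose that $|b_1|\leq\lambda$ and that
$p^r(n)=O(\lambda^nn!)$ for all $r\in\R$. Then there is an integer $c\geq 1$
such that $g^r_n=O(\lambda^n(n+c)!)$ for all $r\in\R$.
\end{prop}

\begin{proof}
Replacing $x$ by $x/\lambda$ preserves the form of \eqref{system}, so we may
assume $\lambda=1$. Choose $M>0$ such that, for all $r$, we have
$|p^r(n)|\leq Mn!$ for all $n$ and $|g^r_n|\leq M$ for $n\leq5$. Put
$S=1+\sum_j|s_j|$ and choose an integer $c\geq23+5SM$. We claim that
\[
  |g^r_n|\leq Mw_n\qquad\text{for all $r$ and $n$.}
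\]

This holds for $n\leq5$ because $w_n\geq1$. Let $n\geq6$ and assume the claim
for all smaller indices. Then $|b_k|\leq(S-1)Mw_k$ for $k<n$, so the $k$th
summand of \eqref{rec} has absolute value at most $(n-k)SM^2w_kw_{n-k}$. For
$k=1$ we use $|b_1|\leq1$ instead, which gives the bound $(n-1+M)Mw_{n-1}$.
Separating $k=1$ and $k=n-1$ from the other terms and applying Lemma
\ref{weights},
\begin{align*}
  |g^r_n|&\leq Mn!+(n-1+M)Mw_{n-1}+SM^2w_{n-1}
      +SM^2\,n\sum_{k=2}^{n-2}w_kw_{n-k}\\
  &\leq(24+n-1+M+SM+3SM)\,Mw_{n-1}\\
  &\leq(n+c)\,Mw_{n-1}=Mw_n.\qedhere
\end{align*}
\end{proof}

The growth estimate now follows.

\begin{thm}[Kreimer and Yeats \cite{KY}, Yeats \cite{thesis}]\label{main}
For any real $s_j$ and any $P_j\in x\mathbb{R}[[x]]$, the solution of
\eqref{system} without constant terms satisfies
\[
  \rad(\gamma_1^r)\geq\rho_*=
  \min\bigg\{\min_{j\in\R}\rho_j,\
  \frac{1}{\big|\sum_{j\in\R}|s_j|\,p^j(1)\big|}\bigg\}
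  \qquad\text{for every }r\in\R.
\]
Under Assumption \ref{nonneg} equality holds for every $r\in\R$.
\end{thm}

\begin{proof}
If $0<t<\rho_*$ then Proposition \ref{shifted} applies with $\lambda=1/t$, and
gives $\rad(\gamma_1^r)\geq t$. Under Assumption \ref{nonneg} the opposite
inequality is Proposition \ref{upper}.
\end{proof}

This contains all three theorems of \cite[Chapter 8]{thesis}. The equality for
$|\R|=1$ is the theorem on single equations in Section 8.1. The equality for
general $\R$ is the theorem on systems in Section 8.2, where all the $p^r(n)$
are assumed to be strictly positive. The inequality is the theorem on possibly
negative systems in Section 8.3. In particular, if the primitives obey a
Lipatov bound $|p^r(n)|\leq C^nn!$, then the anomalous dimensions obey one too.

\section{Examples}\label{examples}

Each example is a single equation, so we omit the index $r$.

\begin{example}
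The Yukawa equation of \cite{BK} has $s=2$ and $P=x$. The recursion gives
$g_n=1,1,4,27,248,\dots$. Here $b_1=2$ and $\rad(P)=\infty$, so Theorem
\ref{main} gives $\rad(\gamma_1)=1/2$.
\end{example}

\begin{example}
Keep $s=2$ and take $P=x-x^2$. Again $\rho_*=1/2$, but now $\gamma_1=x$. So one
negative coefficient is enough to make the inequality of Theorem \ref{main}
strict.
\end{example}

\begin{example}
When $b_1\neq0$ and every $\rho_j>1/|b_1|$, Proposition \ref{shifted} applies at
the critical value $\lambda=|b_1|$. It then bounds the coefficients by
$|b_1|^nn!$ times a polynomial in $n$, which is more than the radius alone
tells us. The polynomial cannot be removed. Take $s=-1$ and $P=x$, so that
$b_1=1$ and $g_2=2$. For $n\geq3$ the terms $k=1$ and $k=n-1$ of \eqref{rec}
give $g_n\geq(n+2)g_{n-1}$, and hence $g_n\geq(n+2)!/12$. Thus a shifted
factorial is present in the solution itself.
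\end{example}

\end{document}
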